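# The Competition Complexity of Combinatorial Prophet Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who allocates items online can compensate for not knowing the future by waiting for more buyers. Brustle et al. (2024) ask how many independent copies of the buyer sequence an online policy needs to earn a $1-\varepsilon$ fraction of the prophet's welfare on one copy. They show that the answer for one item is $\Theta(\log\log(1/\varepsilon))$. For bipartite matching and XOS auctions, they leave a gap between this bound and $O(\log(1/\varepsilon))$.

We close the gap in both settings, and the two answers differ. Our first main result is that the optimal competitive ratio for XOS auctions with $k$ copies is exactly $(e^k-1)/(e^k+e-2)$ for every $k$. The competition complexity is therefore $\ln(1/\varepsilon)+O(1)$, and it remains logarithmic for two buyers with coverage valuations. Our second main result is that $\Theta(\log\log(1/\varepsilon))$ copies are necessary and sufficient for edge-weighted bipartite matching. We start from the Poisson embedding and quantile-coverage method that Ekbatani, Niazadeh, Nuti and Vondrák (2024) developed for cancellation costs.

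## 1. Introduction

Prophet inequalities measure what a decision-maker loses by acting before all information has arrived. With one item and independent buyers, an online seller can secure half of the expected offline optimum, and no more (Krengel and Sucheston 1978). The same factor governs matching markets and combinatorial auctions with XOS valuations (Feldman et al. 2015).

In many markets the seller can also extend the sale, for instance by offering unsold goods to the next day's customers. In the spirit of Bulow and Klemperer (1996), one can then ask how much additional demand replaces foresight. Brustle et al. (2024) show that very little is needed for one item, since the loss falls doubly exponentially in the number of repetitions. For matching and XOS auctions, their preliminary results give only exponential decay. We determine the true rate in both settings.

**Problem statement & model:** There is a finite set of items and there are $n$ buyers. Their valuations are drawn independently from known distributions. Let $\mathrm{OPT}\in(0,\infty)$ be the expected maximum welfare of an allocation to these buyers.

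An online policy sees $k$ independent *copies* of the buyer sequence, one after another. The items are not replicated. When a buyer arrives, the policy learns her identity and valuation and irrevocably gives her a bundle of free items. A policy is *order-agnostic* if its guarantee holds for any fixed order within each copy, without knowing these orders.

We consider three classes of valuations.

- An *XOS* valuation is a maximum of nonnegative additive functions.
- A *coverage* valuation assigns a subset of a weighted ground set to each item, and values a bundle by the weight of the union. Coverage valuations are monotone submodular, and monotone submodular valuations are XOS.
- A *unit-demand* valuation has the form $v(S)=\max_{j\in S}w_j$. This is edge-weighted bipartite matching with one-sided vertex arrivals.

For a given class, let $\alpha_k$ be the infimum over instances of the best online expected welfare divided by $\mathrm{OPT}$. The *competition complexity* is the least $k$ with $\alpha_k\ge1-\varepsilon$. We study two questions.

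> (i) *What is $\alpha_k$ for XOS auctions, and can its loss decay doubly exponentially?*
>
> (ii) *Does a matching market need asymptotically more copies than a single item?*

**Our main contributions:** The doubly exponential rate fails for XOS auctions but holds for matching.

**(i) The exact ratio for XOS auctions.** Put $\sigma_k=1+e+\dots+e^{k-1}$, with $\sigma_0=0$, and
$$\theta_k=\frac{\sigma_k}{1+\sigma_k}=\frac{e^k-1}{e^k+e-2}.$$

> **[Main Result I]** For XOS valuations, $\alpha_k=\theta_k$ for every $k\ge1$, and an order-agnostic policy attains this ratio. The competition complexity is exactly $\lceil\ln(1+(e-1)(1-\varepsilon)/\varepsilon)\rceil$. For coverage valuations and for submodular valuations it is $\Theta(\log(1/\varepsilon))$.

The first values are $\theta_1=1/2$, $\theta_2\approx0.788$ and $\theta_3\approx0.917$. To our knowledge, the only earlier lower bound on the complexity of these classes was the single-item bound $\Omega(\log\log(1/\varepsilon))$.

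**(ii) Doubly exponential convergence for matching.**

> **[Main Result II]** The competition complexity of edge-weighted bipartite matching is $\Theta(\log\log(1/\varepsilon))$. The upper bound is attained by an order-agnostic policy and does not depend on the numbers of buyers and items.

Both results concern general online policies. We make no claim about running time or about implementation by posted prices.

**Overview of our techniques:**

*Poisson embedding and quantile coverage.* Ekbatani et al. (2024) compare an arbitrary sequence of values with a Poisson process that reveals quantiles in increasing order. They seek a flow that selects every quantile at a common rate, and they obtain hard instances from indifference conditions. We apply this method to each item, with flow passing from one copy to the next. For one item the relevant process has their intensity $du/u$. For XOS buyers it has intensity $du$, so a whole copy is empty with probability $1/e$. This accounts for the different rates.

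*Hard instances.* To show that intensity $du$ is the right model, we index items by all possible allocation rules. The prophet can use every item, but the bundles available to an online policy overlap as if they were independent.

*Poisson processes of clusters.* In a matching market with few free items, a buyer can bid on items far more often than the prophet would give them to her. The obstacle is that free items may be correlated and compete for the same buyers. We group them into clusters and compare the family of clusters with a Poisson process of sets. Every two copies multiply the exponent in its intensity by a constant.

### 1.1 Further Related Work

**Competition complexity.** Brustle et al. (2022) study identically distributed values. Later work treats correlated values and random order (Ezra and Garbuz 2024a,b), multiple selection (Cruz-Ossa et al. 2026), and minimization (Azar and Biran 2026).

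**Reductions to one item.** Supporting additive functions and resampling of the other buyers are standard tools (Feldman et al. 2015, Ezra et al. 2022). So is exponential attenuation in contention resolution (Lee and Singla 2018). Harb (2023) analyzes threshold rules through a closely related Poisson representation.

**Matching.** Our bids amplify the conditional matching probabilities studied by Tang et al. (2022). Ahmadian et al. (2026) let each request choose a short menu, but compute the matching offline. Doubly exponential decay of conflicts is familiar from parallel load balancing (Karp et al. 1996). Our sum over trees follows the cluster expansions of Kotecký and Preiss (1986).

**Product constructions.** Our hard instances resemble the gadgets used for the computational hardness of welfare maximization (Khot et al. 2008). Our bounds do not rely on complexity assumptions.

## 2. The Optimal Ratio through Quantile Coverage

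We first reduce an XOS auction to one stream of offers per item. We then embed each stream in a Poisson process and solve the resulting flow problem.

**Theorem 1 (XOS guarantee).** *For XOS valuations, an order-agnostic policy earns at least $\theta_k\,\mathrm{OPT}$ from $k$ copies.*

### 2.1 Reduction to independent offers

Fix a measurable rule that selects an optimal allocation of all items for each valuation profile. For each buyer, it also selects a nonnegative additive function that is bounded above by her valuation and agrees with it on her bundle. Let $W_j$ be the value of item $j$ under its owner's additive function. Then $\mathrm{OPT}=\sum_j\mathbb E W_j$. Let $Q_j$ be the quantile function of $W_j$, so that
$$Q_j(u)\le x\iff u\le\Pr[W_j\le x]. \tag{1}$$

When buyer $t$ arrives, sample fresh valuations for the other buyers and apply the rule. To each item $j$ in her bundle, buyer $t$ *offers* its additive value $a$. The *quantile* of this offer is $u=\Pr[W_j<a]+\xi\Pr[W_j=a]$, where $\xi$ is independent and uniform on $[0,1]$. Thus $a=Q_j(u)$ almost surely.

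Offers of different buyers are independent. Each sampled profile has the true distribution, and every item has exactly one owner. Hence, within one copy,
$$\sum_t\Pr[t\text{ offers }j\text{ a quantile above }q]=1-q. \tag{2}$$

A buyer receives the items that accept her offers. Her value for them is at least the sum of these offers, so it suffices to analyze each item separately.

### 2.2 Embedding the offers in a Poisson process

Fix an item $j$ and a threshold $q\in[0,1)$. Let $p_t$ be the probability that buyer $t$ offers $j$ a quantile above $q$. Under the *threshold rule*, a free item accepts such an offer with probability $(1-e^{-p_t})/p_t$. It rejects all other offers.

**Lemma 1.** *Suppose that $j$ is free at the start of a copy and uses threshold $q$. It stays free with probability exactly $e^{-(1-q)}$. For each $y\in[q,1]$, it accepts a quantile above $y$ with probability at least $\int_y^1e^{-(u-q)}du$.*

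In other words, the accepted quantile dominates the first point after $q$ of a unit-rate Poisson process on $(0,1)$.

*Proof.* Place intervals $I_t$ of lengths $p_t$ consecutively in arrival order. By (2), they fill $[0,1-q]$. A free item is taken by $t$ with probability $1-e^{-p_t}$, which gives the first claim.

It also follows that an offer above $q$ from $t$ is accepted with probability $p_t^{-1}\int_{I_t}e^{-s}ds$. On $I_t$, define
$$H(s)=\Pr[t\text{ offers }j\text{ a quantile above }y]/p_t.$$
The probability in the second claim is $\int_0^{1-q}H(s)e^{-s}ds$. We have $0\le H\le1$ and $\int H=1-y$. Since $e^{-s}$ decreases, the integral is smallest when $H$ is the indicator of $[y-q,1-q]$. ∎

### 2.3 The flow problem and its solution

Let $\lambda_r(dq)$ be the probability that the item is free at the start of copy $r$ and uses a threshold in $dq$. We seek measures satisfying
$$\int d\lambda_1=1,\qquad \int d\lambda_{r+1}=\int e^{-(1-q)}\,d\lambda_r(q), \tag{Flow}$$
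$$\sum_{r=1}^k\int_{[0,u)}e^{-(u-q)}\,d\lambda_r(q)\ge\Theta\qquad(0<u<1). \tag{Coverage}$$

By (Flow), such measures are implemented by drawing the threshold for copy $r$ from $\lambda_r$, normalized to have mass one. The function $Q_j$ is nonnegative and nondecreasing. Lemma 1 and (Coverage) therefore give item $j$ an expected value of at least $\Theta\int_0^1Q_j=\Theta\,\mathbb EW_j$.

*Proof of Theorem 1.* Write $\theta=\theta_k$, and let $\delta_0$ be the unit mass at zero. If $\sum_r\lambda_r=\theta(\delta_0+dq)$, then (Coverage) holds with equality for $\Theta=\theta$. Choose
$$\lambda_1=\theta\,dq+(1-\theta)\delta_0,\qquad \lambda_r=\frac{e^{k+1-r}}{1+\sigma_k}\,\delta_0\quad(2\le r\le k).$$

We have $2\theta-1=e\sigma_{k-1}/(1+\sigma_k)$. The item survives the first copy with probability
$$\theta(1-e^{-1})+(1-\theta)e^{-1}=\theta-\frac{2\theta-1}{e}=\frac{e^{k-1}}{1+\sigma_k}.$$
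It survives each later copy with probability $1/e$, so (Flow) holds. The masses of $\lambda_2,\dots,\lambda_k$ sum to $2\theta-1$. The total mass at zero is therefore $\theta$, as required. ∎

### 2.4 Comparison with a single item

With one item, the same calculation can be made with a denser Poisson process. For $h\in(0,1]$, define
$$y_k=0,\qquad y_{r-1}=\sqrt{h+2y_r}\quad(r=k,\dots,1).$$
Then $y_0>\dots>y_k$. As a function of $h$, the value $y_0$ is continuous and strictly increasing. It tends to zero as $h\to0$ and is at least one at $h=1$. Let $h_k$ be the choice for which $y_0=1$.

**Proposition 1.** *For one item, $\alpha_k=1/(1+h_k)$, and $9\cdot3^{-2^k}\le h_k\le4\cdot2^{-2^k}$.*

The doubly exponential order is due to Brustle et al. (2024). We include this form because it supplies our lower bound for matching.

*Proof of the guarantee and the estimates.* By adding arbitrarily small noise, we may assume continuous distributions. We use the embedding lemma of Ekbatani et al. (2024, Section 4). It states that the record values of an independent sequence can be supplemented with fictitious points below the maximum so that, in quantiles of the maximum, they form a Poisson process of intensity $du/u$ on $(0,1]$.

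The first value above quantile $q$ is a record. It is therefore at least the first Poisson point above $q$. That point has density $q/u^2$ on $(q,1]$, and with probability $q$ there is no such value.

Let $\Theta=1/(1+h_k)$. In copy $r$, accept the first value above a quantile drawn uniformly from $(y_r,y_{r-1})$. The probability of reaching copy $r$ is $2\Theta(y_{r-1}-y_r)$. This follows by induction from
$$2(1-y_1)=1+h_k,\qquad y_{r-1}^2-y_r^2=2(y_r-y_{r+1}).$$
The total threshold measure is thus $2\Theta\,dq$. It covers each quantile $u$ at rate $\int_0^u2\Theta qu^{-2}dq=\Theta$.

For $1\le r<k$ we have $y_r\ge\sqrt{h_k}\ge h_k$, so $2y_r\le y_{r-1}^2\le3y_r$. Iterating from $y_0=1$ and using $h_k=y_{k-1}^2$ gives the estimates. Tightness is proved in Section 3.1. ∎

## 3. Hard Instances

We now show that these guarantees are best possible, and that exponential loss persists under submodularity.

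**Theorem 2 (XOS hardness).** *For XOS valuations, $\alpha_k\le\theta_k$.*

**Theorem 3 (Coverage hardness).** *For two buyers with coverage valuations, $\alpha_k\le1-2^{-16k}$.*

### 3.1 Warm-up: One item

Use the sequence $(y_r)$ with $h=h_k$. Put $d_1=1$ and $d_{r+1}=d_r/y_r$ for $r<k$. Let $x_r=d_r+\dots+d_k$ and $x_{k+1}=0$.

The variables $X_k,\dots,X_1$ arrive in this order. The variable $X_i$ equals $x_i$ with probability $1-y_i/y_{i-1}$ and is zero otherwise. A final variable equals $1/\delta$ with probability $\delta$ and is zero otherwise.

We have $h=y_{r-1}^2-2y_r$, and $d_ry_{r-1}=d_{r-1}$ for $r\ge2$. Summing gives $hx_1=1-\sum_rd_ry_r$. As $\delta\to0$, therefore,
$$\mathrm{OPT}\to1+\sum_rd_r(1-y_r)=(1+h)x_1.$$

Suppose that the online continuation value after copy $r$ is at most $x_{r+1}$. We claim that for $i\le r$, its value just after $X_i$ in copy $r$ is at most
$$x_i-y_{i-1}(x_{i+1}-x_{r+1}).$$
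For $i=1$ this holds because the final variable adds at most one. Moving backward through $X_i$, for $i<r$, gives
$$x_i-y_i(x_{i+1}-x_{r+1})=x_{i+1}-y_i(x_{i+2}-x_{r+1}),$$
which is the claim for $i+1$.

At $i=r$ the bound equals $x_r$, and $X_r,\dots,X_k$ cannot improve on it. By backward induction on $r$, no policy earns more than $x_1$. This completes the proof of Proposition 1. ∎

### 3.2 XOS valuations: Proof of Theorem 2

The items are all functions $Z:[M]^n\to[n]$. Let $\mu$ be the uniform probability measure on them. Buyer $t\le n$ has a uniform type $a\in[M]$ and the XOS valuation
$$v_{t,a}(S)=\max_{\tau\in[M]^n:\ \tau_t=a}\mu\big(S\cap\{Z:Z(\tau)=t\}\big).$$
Let $h=1/\sigma_k$. A final buyer has valuation $(h/\delta)\mu(S)$ with probability $\delta$, and zero otherwise.

At type profile $\tau$, the prophet can give each item $Z$ to buyer $Z(\tau)$ and earn one. Hence $\mathrm{OPT}\ge1-\delta+h$.

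Fix a set $U$ of free items and a buyer $t\le n$. As $\tau$ varies, the functions $\mathbf 1[Z(\tau)=t]-1/n$ are orthogonal and have norm at most one. By Bessel's inequality, the numbers
$$\Delta_\tau=\mu(U\cap\{Z(\tau)=t\})-\mu(U)/n$$
satisfy $\sum_\tau\Delta_\tau^2\le1$. Consequently,
$$\mathbb E_a\,v_{t,a}(U)\le\frac{\mu(U)}n+\Big(\mathbb E_a\sum_{\tau:\tau_t=a}\Delta_\tau^2\Big)^{1/2}\le\frac{\mu(U)}n+\frac1{\sqrt M}. \tag{3}$$

We show by backward induction that the continuation value from any free set $U$ is at most $c\,\mu(U)+o(1)$. Here $c$ depends only on the time, and the error is uniform in $U$ as $M\to\infty$. At the end, $c=0$. Moving backward through a final buyer replaces $c$ by at most $c+h$.

For any other buyer and any $S\subseteq U$, we have $v(S)\le\mu(S)$ and $v(S)\le v(U)$. Hence
$$v(S)+c\,\mu(U\setminus S)\le c\,\mu(U)+(1-c)^+v(U).$$
By (3), such a buyer replaces $c$ by at most $c+(1-c)^+/n$.

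As $n\to\infty$, a whole copy therefore acts by the continuous map
$$c\mapsto c+h+(1-e^{-1})(1-c-h)^+.$$
Since $\sigma_i-1=e\sigma_{i-1}$, its $r$-th iterate from zero is $1-\sigma_{k-r}/\sigma_k$. The $k$-th iterate is one. Letting $M\to\infty$, then $n\to\infty$ and $\delta\to0$, gives $\alpha_k\le1/(1+h)=\theta_k$. ∎

### 3.3 Coverage valuations: Proof of Theorem 3

Set $\gamma=16^{-k}/(4k)$ and $\rho=1-\gamma^2/32$. The items are the matrices in $\{\pm1\}^{M\times M}$, with uniform measure $\mu$. All integrals below are with respect to $\mu$.

The first buyer's type is a uniform row index, and the second buyer's type is a uniform column index. We identify a type with the corresponding line $\ell$ of coordinates. Given $\ell$, draw two uniform matrices $Z,Z'$ whose coordinate pairs are independent, with correlation $-\rho^4$ on $\ell$ and zero elsewhere. Define
$$v_\ell(S)=\tfrac12\Pr[Z\in S\text{ or }Z'\in S]=\mu(S)-\tfrac12c_\ell(S),\qquad c_\ell(S)=\Pr[Z,Z'\in S].$$
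This is a coverage valuation, in which an item covers the pairs containing it.

The prophet can split the items by the sign of the entry where the two lines cross. This gives $\mathrm{OPT}\ge1-(1-\rho^4)/4\ge\rho$.

Fix the random seed of a policy. Let $\ell_1,\dots,\ell_{2k}$ be the types it sees and $S_1,\dots,S_{2k}$ the bundles it allocates. Its welfare is $1-\mathrm{Loss}$, where
$$\mathrm{Loss}=\mu(\text{unallocated items})+\tfrac12\sum_ic_{\ell_i}(S_i).$$

*Step 1: a smooth function that avoids each bundle.* Let $T_\rho$ be the noise operator, which multiplies Fourier coefficients of degree $d$ by $\rho^d$ (O'Donnell 2014). Let $s_i$ be the conditional expectation of $\mathbf 1_{S_i}$ given the coordinates in $\ell_i$. Define
$$f_i=T_\rho^2s_i,\qquad \phi_i=(1-f_i/\gamma)^+.$$
Then $c_{\ell_i}(S_i)=\int f_i(z)f_i(-z)$.

If $S_i\ne\emptyset$, Jensen's inequality and the self-adjointness of $T_\rho$ give
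$$\int s_i/f_i\le\int s_i\,T_\rho(1/T_\rho s_i)=1.$$
Since $\phi_i\le\gamma/f_i$ and $\phi_i$ depends only on the coordinates in $\ell_i$, we obtain
$$\int\mathbf 1_{S_i}\phi_i\le\gamma. \tag{4}$$
This is trivial if $S_i=\emptyset$. We also have $\phi_i(z)+\phi_i(-z)\ge1-\sqrt{f_i(z)f_i(-z)}/\gamma$. Therefore
$$c_{\ell_i}(S_i)\le\gamma^2/4\quad\Longrightarrow\quad\int\phi_i\ge\tfrac14. \tag{5}$$

*Step 2: these functions are nearly independent.* For a function $F$, let $D_xF$ be half the difference between its values at the two settings of coordinate $x$. Write $I(F)=\sum_x\|D_xF\|_2^2$.

The Fourier expansion gives $I(f_i)\le\max_d d\rho^{4d}\le1/(1-\rho)$. Put $\Phi_i=\phi_1\cdots\phi_i$ and $\Phi_0=1$. Since $|D_x\Phi_i|\le\gamma^{-1}\sum_{l\le i}|D_xf_l|$, we get
$$I(\Phi_i)\le I_0:=\frac{4k^2}{\gamma^2(1-\rho)}.$$

Let $\bar\Phi_{i-1}$ be the average of $\Phi_{i-1}$ over the coordinates in $\ell_i$, and let $\beta_i=\|\Phi_{i-1}-\bar\Phi_{i-1}\|_2$. The Poincaré inequality gives $\beta_i^2\le\sum_{x\in\ell_i}\|D_x\Phi_{i-1}\|_2^2$. The line $\ell_i$ is uniform among $M$ disjoint lines and is independent of $\Phi_{i-1}$. Hence $\mathbb E\beta_i\le\sqrt{I_0/M}$.

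The functions $\bar\Phi_{i-1}$ and $\phi_i$ depend on disjoint coordinates, so
$$\int\Phi_i\ge\int\Phi_{i-1}\int\phi_i-\beta_i. \tag{6}$$

*Step 3: the loss.* If the hypothesis of (5) fails for some $i$, then $\mathrm{Loss}\ge\gamma^2/8$. Otherwise, (4)–(6) show that the unallocated items have measure at least
$$\int\Phi_{2k}-\sum_i\int\mathbf 1_{S_i}\phi_i\ge16^{-k}-2k\gamma-\sum_i\beta_i.$$
In both cases, $\mathrm{Loss}\ge\gamma^2/8-\sum_i\beta_i$. For large $M$, the expected loss is at least $3\gamma^2/32$. The competitive ratio is then at most
$$\frac{1-3\gamma^2/32}{1-\gamma^2/32}\le1-\frac{\gamma^2}{16}\le1-2^{-16k}.\qquad ∎$$

Theorems 1–3 together prove Main Result I.

## 4. An Order-Agnostic Algorithm for Matching

Throughout this section, put
$$K=\max\{4,\lceil\ln(1/\varepsilon)\rceil\},\qquad\Lambda=2K^2,\qquad g_0=100\ln K.$$

**Theorem 4 (Matching guarantee).** *For unit-demand buyers, Algorithm 1 uses at most $250\ln K$ copies and earns at least $(1-\varepsilon)\mathrm{OPT}$.*

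Proposition 1 shows that at least $\log_2\log_3(1/\varepsilon)$ copies are necessary. Theorem 4 therefore implies Main Result II.

### 4.1 The design of Algorithm 1

Let $w_t=(w_{tj})_j$ be the weights of buyer $t$. Append to each copy as many dummy buyers as there are items, all with zero weights. The policy simulates these buyers. Fix a measurable rule $M^*$ that selects a maximum-weight matching covering all items. Define $W_j$, $Q_j$ and the offers from $M^*$ as in Section 2.1. Each buyer now makes at most one offer.

**Amplified bids.** Offers alone can miss an item with constant probability in every copy. Once few items remain, we replace them by more frequent *bids*. Let
$$\pi_{tj}(w_t)=\Pr[M^*\text{ matches }t\text{ to }j\mid w_t],$$
and note that $\sum_j\pi_{tj}\le1$. For a *tolerance* $\eta\in(0,1)$, define the bid probability
$$b^\eta_{tj}(w_t)=\min\big\{1,\ L\,\pi_{tj}(w_t)\,\mathbf 1[w_{tj}\ge Q_j(\eta)]\big\}.$$
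Here $L=L_j(\eta)$ is the largest number in $[0,\Lambda/\eta]$ for which $\sum_t\mathbb E\,b^\eta_{tj}\le\Lambda$. Thus
$$\sum_t\mathbb E\,b^\eta_{tj}\le\Lambda,\qquad b^\eta_{tj}\le\frac\Lambda\eta\,\pi_{tj}. \tag{7}$$

**Clusters.** The algorithm maintains a family $\mathcal C$ of disjoint nonempty sets of at most $K$ items, called *clusters*. It also maintains a parameter $g$. Large clusters will be rare, so they can be given priority and lower tolerances.

Fix a total order $\succ$ on sets of items in which larger sets rank higher. For sets $A,B$, define
$$\eta_A=e^{-g\sqrt{|A|}/8},\qquad \kappa(A,B)=\sum_t\sum_{i\in A}\sum_{j\in B}\mathbb E\big[b^{\eta_A}_{ti}\,b^{\eta_B}_{tj}\big].$$
For disjoint $A$ and $B$, the symmetric quantity $\kappa(A,B)$ bounds the probability that some buyer in a copy bids in both. For $A\in\mathcal C$, put
$$u_A=2K\eta_A,\qquad z_A=\sum_{B\in\mathcal C:\,B\succ A}\kappa(A,B).$$
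These will bound the probabilities that $A$ receives too few bids and that it loses a bidder to a higher cluster.

**Random attribution.** A cluster that is not served blames either chance or a higher cluster, and in the second case the two merge. The blame is drawn at random according to the bounds above, whatever the actual cause. This makes it possible to multiply probabilities across clusters.

> **Algorithm 1**
>
> *Opening.* For $\lceil2g_0+4\rceil$ copies, run the threshold rule with $q=1/2$ on every item. Then make each free item a cluster and set $g=g_0$.
>
> *Phases.* While $g<2K$, erase all marks and process two copies as follows.
>
> 1. Given $w_t$, buyer $t$ bids on each item $j$ of each cluster $A$ independently with probability $b^{\eta_A}_{tj}(w_t)$.
> 2. She is *sent* to the highest cluster in which she bids, if there is one. There she marks an unmarked item on which she bid, if one exists. She receives this item unless it was allocated earlier.
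> 3. A cluster *succeeds* if, in at least one of the two copies, the bids of the buyers sent to it contain a matching that covers it. Otherwise it *fails*.
> 4. Each failed cluster $A$ independently chooses a parent $B\in\mathcal C$, $B\succ A$, with probability $2\kappa(A,B)/(u_A^2+2z_A)$. With the remaining probability it has no parent. Successful clusters have no parent.
> 5. For each tree of the resulting forest, form its *output*. This is the union of its failed clusters, together with the unmarked items of its root if the root succeeded.
> 6. *Abandon* outputs with more than $K$ items. The other nonempty outputs form the new family $\mathcal C$. Replace $g$ by $21g/20$.

Items of a failed cluster stay in the output even if they have already been allocated. This wastes some bids but simplifies the counting.

### 4.2 Analysis of Algorithm 1

The invariant is a comparison with a Poisson process whose points are sets of items.

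**Definition 1.** A random family $\mathcal C$ of disjoint nonempty sets is *$g$-sparse* if there is a deterministic function $\nu\ge0$ on nonempty sets such that
$$\Pr[A_1,\dots,A_l\in\mathcal C]\le\prod_{i=1}^l\nu(A_i)\quad\text{for all pairwise disjoint }A_1,\dots,A_l, \tag{8}$$
$$\sum_{A\ni j}\nu(A)\,e^{g\sqrt{|A|}+2|A|}\le1\quad\text{for every item }j. \tag{9}$$

A Poisson process of intensity $\nu$ has the factorial moments on the right of (8). Deleting sets from a sparse family preserves sparsity.

**Lemma 2 (Opening).** *After the opening, $\mathcal C$ is $g_0$-sparse. Moreover, for $y\ge1/2$, each item accepts a quantile above $y$ during the opening with probability at least $1-y$.*

*Proof.* Toss the acceptance coins whether or not the items are free. Write $p_{tj}$ for the quantity $p_t$ of item $j$. Buyer $t$ makes an offer to $j$ that passes both the threshold and the coin with probability $1-e^{-p_{tj}}$. For fixed $t$, these events are disjoint. A set $C$ of free items therefore survives one copy with probability
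$$\prod_t\Big(1-\sum_{j\in C}(1-e^{-p_{tj}})\Big)\le\prod_t\prod_{j\in C}e^{-p_{tj}}=e^{-|C|/2}.$$
Thus we may take $\nu=e^{-g_0-2}$ on singletons and $\nu=0$ elsewhere.

By Lemma 1, the first three copies accept a quantile above $y$ with probability at least $(1-y)(e^{-1/2}+e^{-1}+e^{-3/2})\ge1-y$. ∎

**Lemma 3 (One phase).** *Suppose that $g_0\le g<2K$ and that $\mathcal C$ is $g$-sparse at the start of a phase. Then the family of all nonempty outputs, including the abandoned ones, is $(21g/20)$-sparse.*

We prove Lemma 3 in Section 4.3. First we show that it gives the required coverage of every quantile.

*Proof of Theorem 4.* The opening uses at most $200\ln K+5$ copies, and there are at most $21\ln K$ phases. The total is at most $250\ln K$ copies.

Write $g_r=(21/20)^rg_0$. By Lemmas 2 and 3, the clusters after $r$ phases are $g_r$-sparse. Since $g_0>100$ and $g_{r+1}-g_r>5$, we have $\sum_re^{-7g_r/8}\le1$.

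Fix an item $j$. Let $Y_j$ be the weight of the edge on which it is allocated, with $Y_j=0$ if it is never allocated. Fix $x\ge0$ and put $F=\Pr[W_j\le x]$. We claim that
$$\Pr[Y_j>x]\ge(1-\varepsilon)(1-F). \tag{10}$$
For $F\ge1/2$, this follows from Lemma 2 and (1).

Suppose that $F<1/2$. By (1), any allocation of $j$ during the opening has weight above $x$. So does any allocation made while $j$ is in a cluster with $\eta_A>F$. An item leaves the clusters only after it has been allocated or abandoned. Hence $Y_j>x$ unless one of the following events occurs.

1. *In some phase, $j$ belongs to a cluster with $\eta_A\le F$.* In the phase with parameter $g_r$, this has probability at most $F\sum_{A\ni j}\nu(A)/\eta_A\le Fe^{-7g_r/8}$. The total is at most $F$.
2. *Item $j$ is abandoned.* Applying (9) to the outputs bounds this probability by $\sum_re^{-2K-g_{r+1}}\le e^{-2K}$.
3. *Item $j$ belongs to a cluster at the end.* At that time $g\ge2K$, so this has probability at most $e^{-2K}$.

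Since $2e^{-2K}\le\varepsilon/2\le\varepsilon(1-F)$, inequality (10) follows. Integrating over $x$ and summing over $j$ proves the theorem. No step uses the order of buyers within a copy. ∎

### 4.3 Proof of Lemma 3

We first bound the probability that an isolated cluster receives too few bids.

**Lemma 4.** *Condition on $\mathcal C$ and let $A\in\mathcal C$. In one copy, the bids of all buyers contain a matching that covers $A$, except with probability at most $u_A$.*

*Proof.* Write $\eta=\eta_A$. Call $j\in A$ *good* if its partner under $M^*$ in this copy bids on it, or if at least $K$ buyers bid on it. If all items of $A$ are good, match those of the first kind to their partners. The others can then be matched greedily, since $|A|\le K$. It suffices to show that each $j$ is good except with probability $2\eta$.

Suppose that $L_j(\eta)<\Lambda/\eta$. By continuity, the number of bids on $j$ then has mean exactly $\Lambda\ge2K$. It is a sum of independent Bernoulli variables. By the Chernoff bound, it is below $K$ with probability at most $e^{-\Lambda/8}$. This is at most $\eta$ because $g\sqrt{|A|}\le\Lambda$.

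Suppose instead that $L=L_j(\eta)=\Lambda/\eta$. Whenever $w_{tj}\ge Q_j(\eta)$, we have $\pi_{tj}(1-b^\eta_{tj})\le b^\eta_{tj}/L$. Given $w_t$, the bid coin is independent of the other buyers' weights. The probability that the partner does not bid is therefore
$$\sum_t\mathbb E\big[\pi_{tj}(1-b^\eta_{tj})\big]\le\Pr[W_j<Q_j(\eta)]+\Lambda/L\le2\eta.\qquad ∎$$

Next we use the fact that each buyer is sent to at most one cluster.

**Lemma 5.** *Given $\mathcal C$, distinct clusters $A_1,\dots,A_l$ all fail with probability at most $\prod_i(u_{A_i}^2+2z_{A_i})$.*

*Proof.* By Lemma 4 and a union bound, the buyers sent to $A$ in one copy fail to cover it with probability at most $\min\{1,u_A+z_A\}$. Bids and routing do not depend on marks, so the two copies are independent. Since $u_A\le1$,
$$\Pr[A\text{ fails}\mid\mathcal C]\le\min\{1,u_A+z_A\}^2\le u_A^2+2z_A.$$

We use the following standard fact about negative association (Joag-Dev and Proschan 1983, Dubhashi and Ranjan 1998). Suppose that binary variables are divided into independent groups, and at most one variable in each group equals one. If $F_1,\dots,F_l$ are nonnegative nonincreasing functions of pairwise disjoint sets of these variables, then $\mathbb E\prod_iF_i\le\prod_i\mathbb EF_i$.

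Take one group for each buyer in each copy. Its variables are indexed by pairs $(A,N)$ with $A\in\mathcal C$ and $N\subseteq A$. The variable for $(A,N)$ indicates that the buyer is sent to $A$ and that her bids in $A$ are exactly $N$. Regard each variable that equals one as adding edges from that buyer to $N$. Failure of $A$ is then a nonincreasing function of the variables indexed by $A$, and the fact applies. ∎

*Proof of Lemma 3.* Let $\nu$ witness the sparsity of $\mathcal C$. We may assume that it vanishes on sets with more than $K$ items. Put $g'=21g/20$.

*Step 1: the new intensity.* A *diagram* consists of a rooted tree and a status for its root.

- The vertices are pairwise disjoint nonempty sets of at most $K$ items, and each parent ranks above its children.
- The status of the root $R$ is either "failed" or a subset $R'\subseteq R$ with $|R'|\le|R|/2$.

The output of a diagram is the union of its non-root vertices with $R$ or $R'$, respectively. Its weight is
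$$\prod_{\text{vertices }A}\nu(A)\prod_{\text{edges }AB}2\kappa(A,B),$$
multiplied by $u_R^2$ if the status is "failed". Let $\nu'(D)$ be the total weight of diagrams with output $D$.

At most half of a successful cluster is unmarked. Indeed, in a covering matching, the partner of each unmarked item must have marked another item of the cluster, and different buyers mark different items. Every tree formed by the algorithm therefore gives a diagram with the same output.

Consider several diagrams whose vertices are all pairwise disjoint. By (8), all their vertices belong to $\mathcal C$ with probability at most the product of their $\nu$-values. Given $\mathcal C$, apply Lemma 5 to the vertices that are required to fail. Then multiply by the probabilities of the prescribed choices in step 4 of the algorithm.

The factors $u_A^2+2z_A$ cancel. What remains is $2\kappa(A,B)$ for each edge and $u_R^2$ for each failed root. The diagrams thus occur together with probability at most the product of their weights. Summing over diagrams proves (8) for $\nu'$.

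*Step 2: concavity pays for merging.* Fix a tree whose root has size $b$ and whose other vertices have sizes $a_i\le b$. Put $a=\sum_ia_i$ and $s=\sum_i\sqrt{a_i}$, so that $a/\sqrt b\le s$.

If the root has status $R'$, then $|D|\le b/2+a$. By concavity,
$$g'\sqrt{|D|}\le g'\,\frac{\sqrt b+s}{\sqrt2}\le\frac{4g}5(\sqrt b+s).$$
There are at most $2^b$ choices of $R'$, and $2^be^{2|D|}\le e^{2(a+b)}$.

If the root has failed, then $|D|=a+b$ and $\sqrt{|D|}\le\sqrt b+s/2$. Since $u_R^2=4K^2e^{-g\sqrt b/4}$,
$$u_R^2\,e^{g'\sqrt{|D|}}\le4K^2e^{(4g/5)(\sqrt b+s)}.$$

Define $\omega(A)=\nu(A)\,e^{(4g/5)\sqrt{|A|}+2|A|}$. Combining the two cases gives
$$\sum_{D\ni j}\nu'(D)\,e^{g'\sqrt{|D|}+2|D|}\le5K^2\sum_T\ \prod_{A\in T}\omega(A)\prod_{AB\in E(T)}2\kappa(A,B). \tag{11}$$
The sum is over trees $T$ with a vertex containing $j$. They may be treated as unrooted, because the root of a diagram is its highest vertex.

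*Step 3: summing over trees.* We have $4/5+1/8=1-3/40$. By (9), every item $j$ therefore satisfies
$$\sum_{B\ni j}\frac{\omega(B)}{\eta_B}\le e^{-3g/40}\le K^{-15/2}. \tag{12}$$
For any $A$ with $|A|\le K$, we combine (7), (12) and $\sum_j\pi_{tj}\le1$ to obtain
$$\sum_B2\kappa(A,B)\,\omega(B)\le2\sum_{i\in A}\sum_t\mathbb E\Big[b^{\eta_A}_{ti}\sum_j\pi_{tj}\sum_{B\ni j}\frac{\Lambda\,\omega(B)}{\eta_B}\Big]\le2K\Lambda^2K^{-15/2}\le\frac14.$$

Let $Z_d(A)$ be the total weight, as on the right of (11), of trees of depth at most $d$ rooted at $A$. Here we omit the factor $\omega(A)$ and impose no order between parents and children. Then $Z_0(A)=1$. If $Z_d\le2$ everywhere, then
$$Z_{d+1}(A)\le\prod_B\big(1+2\kappa(A,B)\,\omega(B)\,Z_d(B)\big)\le e^{1/2}<2.$$
Hence $Z_d\le2$ for all $d$.

Root each tree in (11) at its vertex containing $j$. By (12), the right side of (11) is at most
$$10K^2\sum_{A\ni j}\omega(A)\le10K^{-11/2}\le1.$$
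This proves (9) for $\nu'$ and $g'$. ∎

## 5. Conclusion

The amount of extra demand needed to replace a prophet depends on the valuations. Matching markets need $\Theta(\log\log(1/\varepsilon))$ copies, as a single item does. Coverage, submodular and XOS auctions need $\Theta(\log(1/\varepsilon))$ copies. For XOS auctions, quantile coverage in a unit-rate Poisson process gives the exact ratio for every number of copies.

**Future research:** Gross substitutes valuations lie between unit-demand and submodular valuations, and our arguments do not decide which rate applies to them. It is also open whether posted prices can attain the doubly exponential rate for matching. Finally, we have not optimized the constant in Theorem 4, and it would be interesting to know whether matching has the same leading constant as one item.
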